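\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\bA{\mathbb{A}}\def\bF{\mathbb{F}}\def\bG{\mathbb{G}}
\def\bQ{\mathbb{Q}}\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}\def\cO{\mathcal{O}}\def\cW{\mathcal{W}}
\def\fA{\mathfrak{A}}\def\fC{\mathfrak{C}}\def\fU{\mathfrak{U}}\def\fX{\mathfrak{X}}
\def\m{\mathfrak{m}}\def\p{\mathfrak{p}}
\def\eps{\varepsilon}\def\ol{\overline}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Sym}{Sym}
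\DeclareMathOperator{\sw}{sw}\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rsw}{rsw}\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\CC}{CC}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\dv}{div}

\title[Ramification slopes on a rigid polyannulus]{Variation of the ramification slopes of an $\bF_\ell$-sheaf on a rigid polyannulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a polyannulus of any dimension, or a chart of a strictly semi-stable model, over a complete discrete valuation field of any characteristic whose residue field is algebraically closed of characteristic $p>0$. We prove that every Abbes--Saito slope of an \'etale $\bF_\ell$-sheaf on $X$, lisse near the skeleton, is a continuous piecewise linear function on the skeleton, and we compute all its directional derivatives. For each $i$, the sum of the $i$ largest slopes is convex if the sheaf is lisse. If the sheaf is algebraic and ramified along a divisor, this sum becomes convex after a correction given by the conductors along that divisor, and the correction is optimal. For an annulus, the derivative formula answers a question of Bah.
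\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Throughout, $K$ is a complete discrete valuation field of arbitrary characteristic, with ring of integers $\cO_K$, uniformizer $\pi$ and valuation $v$, where $v(\pi)=1$. Its residue field $k$ is algebraically closed, of characteristic $p>0$. The coefficient field $\Lambda$ is finite, of characteristic $\ell\neq p$, and contains the group of $p$-th roots of unity, which we identify with $\bF_p$.

Consider an \'etale sheaf of $\Lambda$-modules $\cF$ on a closed annulus $r\leq v(\xi)\leq r'$, lisse outside a finite set. Bah \cite{Bah22} studies the Abbes--Saito Swan conductor $\sw_{\rm AS}(\cF,t)$ of $\cF$ on the circle $v(\xi)=t$. By his Theorem 1.3, between consecutive radii of ramification points, this function is continuous, convex and piecewise linear with integer derivatives. The theorem also expresses differences of derivatives through an integer $\varphi_s(\cF,t)$ read on the characteristic cycle. He leaves open whether the right derivative itself is $\varphi_s(\cF,t)$.

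We extend this theorem in four ways. The space may have any dimension. Each ramification slope is treated separately. The derivatives are computed exactly, at every rational point. Finally, the results hold across the ramification locus.

\subsection{}\label{setup}
Let $P\subset\bR^d$ be a rational polytope and $A_P$ the polyannulus defined by $(v(\xi_1),\dots,v(\xi_d))\in P$, viewed as a Berkovich space. Let $X$ be $A_P$ or, more generally, a \emph{toric chart} over $A_P$ (\ref{charts}). Such charts cover the generic fiber of any strictly semi-stable formal scheme. The skeleton of $X$ consists of points $x_t$, $t\in P$; if $X=A_P$, then $x_t$ is the Gauss point of polyradius $|\pi|^t$. Let $\cF$ be an \'etale sheaf of $\Lambda$-modules which is lisse of rank $n$ on a neighborhood of the skeleton, for instance outside a nowhere dense Zariski closed subset of $X$.

Let $t\in P$ be rational and replace $K$ by a large finite extension (\ref{stable}). The field $\cH(x_t)$ is discretely valued. Its residue field $\kappa_t$ is the function field of a variety $\ol X_t$ which is \'etale over the torus $\bG_{m,k}^d$, and the forms $\omega_l=d\log\bar\xi_l$ are a basis of its differentials. The stalk of $\cF$ at $x_t$ has logarithmic Abbes--Saito slopes
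\[
s_1(t)\geq\dots\geq s_n(t)\geq s_{n+1}(t)=0,
\]
measured with $v$; the last equality is a convention. Let $m_t$ be the number of nonzero slopes. Each of these comes with a refined Swan conductor $\theta_j(t)\in\Omega^1_{\kappa_t}\otimes\ol\kappa_t$, defined up to $k^\times$. The part of slope zero is a representation $\ol\cF_t$ of the absolute Galois group of $\kappa_t$. We call $i$ a \emph{vertex} at $t$ if $i=0$ or $s_i(t)>s_{i+1}(t)$, and we put
\begin{equation}
\sw_i(t)=s_1(t)+\dots+s_i(t),\qquad \CC_i(t)=\theta_1(t)\cdots\theta_i(t),
\end{equation}
the second symbol being used only when $i$ is a vertex. For an annulus, $\sw_n$ is $\sw_{\rm AS}(\cF,\cdot)$ and $\CC_{m_t}(t)$ is the characteristic cycle of \cite{Hu15,Bah22}.

A \emph{direction} at $t$ is a primitive vector $a\in\bZ^d$ such that $t+\eps a\in P$ for small $\eps>0$. We write $\partial_a$ for the one-sided derivative along $a$. A direction defines a discrete valuation $\ord_a$ of $\kappa_t$ with $\ord_a(\bar\xi_l)=a_l$ (\ref{orda}). We extend it to $\ol\kappa_t$ in any way, and to polynomials in the $\omega_l$ by taking the minimum over the coefficients. Let $\bar s_j(t,a)$ be the logarithmic slopes of $\ol\cF_t$ at $\ord_a$, and $\Sw_a(\ol\cF_t)$ their sum.

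\begin{thm}\label{A}
\begin{itemize}
\item[(i)] The functions $s_j$ extend continuously to $P$. The polytope $P$ is a finite union of rational polytopes on which they are affine with rational coefficients.
\item[(ii)] Let $t\in P$ be rational and $a$ a direction at $t$. For small $\eps>0$, the slopes at $t+\eps a$ are, up to order,
\[
s_j(t)-\eps\ord_a\theta_j(t)\quad(j\leq m_t)\qquad\text{and}\qquad \eps\,\bar s_j(t,a)\quad(j\leq n-m_t).
\]
\item[(iii)] If $i$ is a vertex at $t$, then $\CC_i(t)$ lies in $\Sym^i\Omega^1_{\kappa_t}$. The derivatives
\begin{align}
\partial_a\sw_i(t)&=-\ord_a\CC_i(t),\label{A1}\\
\partial_a\sw_n(t)&=-\ord_a\CC_{m_t}(t)+\Sw_a(\ol\cF_t)\label{A2}
\end{align}
are integers.
\end{itemize}
\end{thm}

\subsection{}
We say that $\cF$ is \emph{algebraic} if, outside a nowhere dense Zariski closed subset, it comes from a lisse sheaf on an open subscheme of $\Spec\cO(X)$. Lisse sheaves on $X$ are algebraic. In characteristic $0$, so is every sheaf which is lisse outside such a subset \cite{Lut93,Han20}. In characteristic $p$, the condition excludes essential singularities.

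For $\cF$ algebraic and a prime divisor $Z$ of $X$, let $\Art_i(\cF,Z)$ be the sum of the $i$ largest non-logarithmic slopes of $\cF$ at the generic point of $Z$, the inertia invariants having slope $0$ (\ref{nonlog}). In characteristic $0$, this is the minimum of $i$ and the codimension of the inertia invariants. We put $\Art_i(\cF)=\sum_Z\Art_i(\cF,Z)\,Z$. For a function $g$, we write $v_t(g)=v(g(x_t))$.

\begin{thm}\label{B}
Let $\cF$ be algebraic and $1\leq i\leq n$. Let $g\in\cO(X)$ be nonzero and $N\geq1$ an integer such that $\dv(g)\geq N\Art_i(\cF)$. Then
\[
t\longmapsto \sw_i(t)-\tfrac1N v_t(g)
\]
is convex on $P$. If $\cF$ is lisse on $X$, then $\sw_1,\dots,\sw_n$ are convex and the forms $\CC_i(t)$ are regular on $\ol X_t$.
\end{thm}

The divisor $\Art_i(\cF)$ cannot be decreased in general (\ref{sharp}). For a lisse sheaf on $A_P$, the form $\CC_i(t)$ is a Laurent polynomial in $\bar\xi$. By \eqref{A1}, the subdifferential of $\sw_i$ at an interior point $t$ is then the opposite of its Newton polytope. For $d=1$, we have $\varphi_s(\cF,t)=-\ord_{1}\CC_{m_t}(t)$, and we obtain the answer to Bah's question.

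\begin{cor}\label{C}
Let $\cF$ be a sheaf on the annulus $r\leq v(\xi)\leq r'$, lisse outside a finite set of rigid points. Then $\sw_{\rm AS}(\cF,\cdot)$ is continuous and piecewise linear on all of $[r,r']$. For every rational $t\in[r,r')$, including the radii of ramification points,
\begin{equation}\label{C1}
\frac{d}{dt}\sw_{\rm AS}(\cF,t+)=\varphi_s(\cF,t)+\Sw_1(\ol\cF_t).
\end{equation}
The last term is the classical Swan conductor of $\ol\cF_t$ at $\bar\xi=0$. It vanishes for all but finitely many $t$.
\end{cor}

This term cannot be omitted, and finitely many radii must be excluded from the difference formula of \cite{Bah22} for the same reason (\ref{residual}). Convexity in higher dimension also bounds the slopes at divisorial points outside the skeleton.

\begin{cor}\label{D}
Let $\cF$ be lisse on $X$. Let $\fX'$ be a smooth affine formal $\cO_K$-scheme with irreducible special fiber, $X'$ its generic fiber and $x'$ its Gauss point. Let $\phi:X'\to X$ be a morphism and $t=v(\xi(\phi(x')))$. For every $i$, the sum of the $i$ largest slopes of $\phi^*\cF$ at $x'$, taken over a large extension of $K$, is at most $\sw_i(t)$.
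\end{cor}

\subsection{}
In dimension one, several related results are known. Bah treated lisse sheaves on a disc in \cite{Bah20}. In mixed characteristic, Ramero \cite{Ram05} worked with Huber's filtration \cite{Hub01}. He proved the convexity of the total conductor of a lisse sheaf, computed its right derivative by Huber's Swan conductor, and studied the continuity of the breaks. Temkin \cite{Tem17} showed that the Herbrand function of a cover of curves varies piecewise monomially.

The shape of Theorems \ref{A} and \ref{B} is suggested by the theory of $p$-adic differential equations \cite{KX10,PP15}. With that theory, Kedlaya \cite{Ked11} proved polyhedrality and convexity of differential Swan conductors along the monomial valuations of a variety of characteristic $p$, with applications to $\ell$-adic sheaves. Xiao \cite{Xia10,Xia12} compared these invariants with those of Abbes and Saito and related their derivatives to refined Swan conductors. For varieties of characteristic $p$, inequalities similar to \ref{D} are due to Hu and Yang \cite{HY17} and to Hu \cite{Hu21}.

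To our knowledge, the results above are new for \'etale sheaves on rigid spaces of dimension $d\geq2$, and the bound by $\Art_i$ for $i<n$ is new already on an annulus. As in \cite{Bah22}, all slopes are taken after a large extension of $K$; we make no claim about the slopes over a fixed base field.

\subsection{}
The proofs use no differential equations. When $d\geq2$, the residue extensions at $x_t$ need not be monogenic, so Kato's ramification theory does not apply directly. We therefore restrict the sheaf to the generic line
\[
\xi_l=u_l(z_l+\lambda)\qquad(1\leq l\leq d).
\]
This preserves the slopes. The idea is a variant of the rotations of Kedlaya and Xiao and of Saito's tangentially dominant extensions \cite{Sai23}. Its advantage here is that a single line serves for all $t$, since only the valuation of the constants $u_l$ depends on $t$.

On this line the extensions are monogenic, and a compactness argument shows that finitely many generators suffice for all valuations. This proves \ref{A}(i). We get the derivatives from Hu's formula for the refined Swan conductor, by passing to valuations of rank two as in \cite{Kat87,Ram05}.

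Convexity then amounts to a bound on the poles of $\CC_i$, which can be tested on the generic line. The Deligne--Kato formula bounds the poles of the full characteristic cycle. We deduce the bound for every $i$ by induction along a semi-stable skeleton.

\subsection{}
Sections \ref{S2} and \ref{S3} fix the notation and state the results we use from ramification theory. Section \ref{S4} studies covers of the generic line, and Section \ref{S5} proves Theorem \ref{A}. Section \ref{S6} bounds the poles on a curve. Theorem \ref{B} and the corollaries are proved in Section \ref{S7}.

\section{Notations and Conventions}\label{S2}

\subsection{}
We freely replace $K$ by a finite extension, possibly inseparable, without renormalizing $v$. The \emph{Gauss extension} of a valuation to a field of rational functions gives to a polynomial the least valuation of its coefficients. Representations are continuous and finite dimensional over $\Lambda$.

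\subsection{}\label{charts}
Enlarge $K$ so that the vertices of $P$ lie in $v(K^\times)^d$. Let $\fA_P$ be the formal spectrum of the unit ball of $\cO(A_P)$. Let $\eta_t\in A_P$ be the point $\sum c_\alpha\xi^\alpha\mapsto\min(v(c_\alpha)+\langle\alpha,t\rangle)$.

The special fiber of $\fA_P$ is reduced, and is stratified by tori $O_\Phi$ indexed by the faces $\Phi$ of $P$ \cite[\S4]{Gub07}. The characters of $O_\Phi$ are the $\alpha\in\bZ^d$ which are constant on $\Phi$. If $t$ is in the relative interior of $\Phi$, then $\eta_t$ reduces to the generic point of $O_\Phi$, and the residue field of $\cH(\eta_t)$ is purely transcendental over $k(O_\Phi)$.

A \emph{toric chart} over $A_P$ is the generic fiber $X$ of an affine formal scheme $\fX$, \'etale over $\fA_P$, in which the inverse image of each $O_\Phi$ is irreducible. It is smooth and connected. There is a single point $x_t$ above $\eta_t$, and $\cH(x_t)/\cH(\eta_t)$ is unramified. The map $t\mapsto x_t$ is continuous, by compactness. Since $x_t$ is an Abhyankar point, no nonzero function vanishes at it. The skeleton of a strictly semi-stable formal scheme is the union of the skeleta of such charts, with $P$ a simplex; see \cite[\S4]{GRW16}.

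For a rational polytope $P'\subset P$, the base change $\fX_{P'}$ to $\fA_{P'}$ again defines a toric chart, because the maps between strata have tori as fibers. For $P'=\{t\}$, we get a smooth formal scheme $\fX_t$ with irreducible special fiber $\ol X_t$. We denote by $\bar\xi_l$ the reduction of $\xi_l$ divided by an element of $K$ of valuation $t_l$.

\subsection{}\label{orda}
Let $a$ be a direction at a rational point $t$. After a monomial change of coordinates, $t=0$ and $a=(1,0,\dots,0)$. Let $P'$ be a short segment from $0$ in the direction $a$. The special fiber of $\fX_{P'}$ has a component which is \'etale over $\bA^1\times\bG_m^{d-1}$. In it, $\ol X_t$ is the complement of the prime divisor $\bar\xi_1=0$. We define $\ord_a$ as the order along this divisor. It is unramified over the monomial valuation of $k(\bar\xi)$ with weights $a$.

\begin{lem}\label{ordlem}
\begin{itemize}
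\item[(i)] If $f$ is analytic near $x_t$ and $v_t(f)=0$, then $v_{t+\eps a}(f)=\eps\ord_a(\bar f)$ for small $\eps>0$.
\item[(ii)] If $a$ and $-a$ are both directions at $t$, then $\ord_a\Theta+\ord_{-a}\Theta\leq0$ for every nonzero regular symmetric form $\Theta$ on $\ol X_t$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By continuity, the left side depends only on $\bar f$ for small $\eps$. The formula holds for $\xi_1$. It also holds for the functions on $\fX_{P'}$ which are nonzero on the divisor above, since $x_{t+\eps a}$ reduces to its generic point. The reductions of these functions generate $\kappa_t^\times$.

(ii) The vector $a$ is parallel to the smallest face $\Phi$ containing $t$. So the map $\bG^d_{m,k}\to O_\Phi$ does not involve $\bar\xi_1$, and $\ol X_t=\bG_m\times S$ with $S$ \'etale over $\bG_m^{d-1}$. The valuations $\ord_{\pm a}$ are trivial on $k(S)$, hence are the orders at $\bar\xi_1=0$ and $\bar\xi_1=\infty$. The inequality holds for any nonzero coefficient of $\Theta$, which is a Laurent polynomial in $\bar\xi_1$.
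\end{proof}

\section{The ramification filtrations}\label{S3}

\subsection{}\label{AS}
Let $E$ be a complete discretely valued field whose residue field $F$ is finitely generated over a perfect field of characteristic $p$. We index the logarithmic filtration $(G_E^r)_{r>0}$ of \cite{AS02} by means of the given valuation, which need not be normalized. The quotient $G^r_E/G_E^{r+}$ is an $\bF_p$-vector space, and there is a Galois equivariant injection
\[
\rsw:\Hom(G^r_E/G^{r+}_E,\bF_p)\longrightarrow\Hom_{\ol F}\bigl(\m^r_{\ol E}/\m^{r+}_{\ol E},\,\Omega^1_F(\log)\otimes\ol F\bigr)
\]
(\cite[1.24]{Sai09}, \cite[Theorem 2]{Sai12}).

A representation $V$ of $G_E$ is the direct sum of its wild inertia invariants, of slope $0$, and of subspaces $V_\chi$. Here $\chi$ is a nontrivial character of some $G^r_E/G^{r+}_E$, through which $G^r_E$ acts on $V_\chi$. The space $V_\chi$ contributes $\dim V_\chi$ times the slope $r$ and the form $\theta=\rsw(\chi)(\varpi)$, where $\varpi$ is a chosen element of valuation $r$. When $E$ contains $K$, we take $\varpi$ in $K$, enlarged if necessary.

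We use the following functoriality (\cite[3.15]{AS02}, \cite[Lemma 4.10]{KS19}). \emph{For an extension $E'/E$ of such valued fields, $G^r_{E'}$ maps to $G^r_E$. If the image of $\rsw(\chi)$ over $E'$ is nonzero, then $\chi$ is nontrivial on $G^r_{E'}$, and this image is the refined Swan conductor of its restriction.}

Thus, if no form of $V$ is killed, restriction to $E'$ preserves the slopes, the forms and the wild inertia invariants. This applies to unramified extensions, so these data depend only on the action of inertia.

\subsection{}\label{stable}
Suppose that $V$ is split by an extension $L/E$ of ramification index $1$. By functoriality, its forms vanish over $L$. The residue map $\Omega^1_F(\log)\to F$ is compatible with this extension, so the forms have residue zero. They therefore lie in $\Omega^1_F\otimes\ol F$. Moreover, inertia acts on $V$ through a $p$-group.

By Epp's theorem \cite{Epp73}, the stalk of $\cF$ at a point $x_t$ with $t$ rational satisfies this hypothesis once $K$ is large enough. Further finite extensions of $K$ do not change $\kappa_t$, and so kill no form. Hence the invariants of \ref{setup} are well defined.

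\subsection{}\label{nonlog}
Now let $E$ be any complete discrete valuation field, and $(G^r_{\rm nlog})_{r>0}$ its non-logarithmic filtration, indexed by the normalized valuation. It is the inertia group $I$ for $r\leq1$. When the residue field is perfect, it is the classical upper filtration shifted by $1$. For $V$ of dimension $n$, put
\begin{equation}
\Art_i(V)=\int_0^\infty\min\bigl(i,\codim V^{G^r_{\rm nlog}}\bigr)\,dr.
\end{equation}
This is a concave nondecreasing function of $i$, constant for $i\geq\codim V^I$. For a perfect residue field, $\Art_n(V)=\codim V^I+\Sw(V)$. If $W$ runs over the graded pieces of a filtration of $V$ and $i=\sum i_W$, then
\begin{equation}\label{subq}
\textstyle\sum_W\Art_{i_W}(W)\leq\Art_i(V).
\end{equation}
For an extension $E'/E$ of ramification index $e$, the group $G^{er}_{E',\rm nlog}$ maps to $G^r_{E,\rm nlog}$ (\cite[\S3]{AS02}, \cite[\S4]{Sai23}). Therefore
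\begin{equation}\label{funct}
\Art_i(V|E')\leq e\Art_i(V).
\end{equation}

\section{Ramification on the generic line}\label{S4}

\subsection{}
Let $\Omega$ be an algebraically closed field and $\nu$ a valuation of $\Omega$, of any rank, with ring $\cO_\nu$ and residue field $k'$. Let $R$ be the ring of its Gauss extension to $\Omega(\lambda)$. Let $G$ be a finite group, $M$ a $G$-Galois algebra over $\Omega(\lambda)$, and $B$ the integral closure of $R$ in $M$. By a valuation of $M$ we mean a valuation of one of its factors.

For $b\in M$, put $Q=\prod_{\sigma\in G}(T-\sigma b)$. We say that $b$ is \emph{good} for $\nu$ if $Q\in\cO_\nu[\lambda,T]$ and the reduction $\ol Q\in k'[\lambda,T]$ is square-free. We write $Q_T$ and $Q_\lambda$ for the partial derivatives of $Q$.

\begin{lem}\label{good}
\begin{itemize}
\item[(i)] A good element exists.
\item[(ii)] If $b$ is good, then $B=R[b]$.
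\item[(iii)] If $Q\in\cO_\nu[\lambda,T]$, then $b$ is good if and only if the polynomial
\[
\Delta={\rm Norm}_{M/\Omega(\lambda)}\bigl(Q_T(b)+UQ_\lambda(b)\bigr)\in\cO_\nu[\lambda,U]
\]
has a unit coefficient.
\end{itemize}
\end{lem}

\begin{proof}
(i) The valued field $\Omega(\lambda)$ is defectless by the generalized stability theorem \cite[Theorem 1.1]{Kuh10}, and its value group is divisible. So the degrees over $k'(\lambda)$ of the residue fields of the semi-local ring $B$ add up to $|G|$. These fields are simple extensions of $k'(\lambda)$, whose degree of imperfection is at most $1$.

Choose generators, translate them by constants so that their minimal polynomials are distinct, and lift them to a single $b\in B$. Comparing degrees, $\ol Q$ is the product of these minimal polynomials. It remains to clear denominators, by multiplying $b$ by an element of $\cO_\nu[\lambda]$ with nonzero reduction.

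(ii) Since $Q$ is square-free, $M=\Omega(\lambda)[b]$. An element of $B$ outside $R[b]$ can be written $f/c$, with $c$ in the maximal ideal of $R$ and $f\in R[b]$ nonzero in $k'(\lambda)[T]/(\ol Q)$. The characteristic polynomial of $f$ then reduces to $T^{|G|}$. So $f$ is a nonzero nilpotent of this reduced ring, which is absurd.

(iii) The reduction of $\Delta$ vanishes exactly when an irreducible factor of $\ol Q$ divides both partial derivatives. As $k'$ is perfect, this means that the factor is multiple.
\end{proof}

\subsection{}\label{kato}
Suppose that $\nu$ is real-valued and that $k'$ has characteristic $p$. Let $w$ be a valuation of $M$ above the Gauss valuation, and $b$ a good element. For $\sigma\in G$ and $\rho>0$, put
\begin{gather*}
\iota_w(\sigma)=w(\sigma b-b)=\min_{f\in B}w(\sigma f-f),\\
G_\rho=\{\sigma:\iota_w(\sigma)\geq\rho\},\qquad \varphi_w(\rho)=\sum_{\sigma\in G}\min(\rho,\iota_w(\sigma)).
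\end{gather*}
These do not depend on $b$. We define $G_{\rho+}$ by the strict inequality. Then $G_{0+}$ is the inertia group of $w$, and the $G_\rho$ are normal subgroups of it.

Let $V$ be a representation of a subgroup $H\supset G_{0+}$. We put
\begin{equation}\label{minmax}
s_j(V,w)=\varphi_w(\rho_j),\qquad \rho_j=\max_J\min_{\sigma\in J}\iota_w(\sigma),
\end{equation}
where $J$ runs over the subsets of $H$ with $\codim V^J\geq j$. If there is none, $\rho_j=0$; and $\varphi_w(0)=0$. When $\rho_j$ is positive, it is the largest $\rho$ with $\codim V^{G_\rho}\geq j$.

For a nontrivial character $\chi:G_\rho/G_{\rho+}\to\bF_p$, put
\begin{equation}\label{gamma}
\gamma_\chi=Q_\lambda(b)\prod_{\sigma\in G-G_\rho}(b-\sigma b)^{-1}\prod_{\sigma\in G_\rho,\ \chi(\sigma)=1}(b-\sigma b)^{-p}.
\end{equation}
If $G_{0+}\neq1$, then $w(Q_T(b))>0$, so $w(Q_\lambda(b))=0$ by \ref{good}(iii).

Suppose moreover that $\Omega$ is algebraic over a discretely valued subfield $\Omega_0$. Every finite extension of $\Omega_0$ lies in a complete discretely valued subfield $K'$ of $\widehat\Omega$ with residue field $k'$. Take $K'$ so large that $M$, the action of $G$ and $b$ are defined over $K'(\lambda)$, and that $p$ is not a uniformizer of $K'$. Let $E'$ be the completion of $K'(\lambda)$, and $L'=E'(b)$ inside the completion of $M$ at $w$.

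\begin{prop}\label{explicit}
The extension $L'/E'$ has inertia group $G_{0+}$. Its logarithmic ramification group of index $\varphi_w(\rho)$ is $G_\rho$, and $\rsw(\chi)=\pm\gamma_\chi\,d\lambda$. In particular, the $s_j(V,w)$ are the slopes of $V$ over $E'$.
\end{prop}

\begin{proof}
The special fiber of $\cO_{E'}[T]/(Q)$ is reduced. So $L'/E'$ has ramification index $1$, its ring of integers is $\cO_{E'}[b]$, and its inertia group is $I=G_{0+}$. Put $q=|I|$ and $E_1=L'^I$. The extension $L'/E_1$ is of type (II): its residue extension is purely inseparable of degree $q$ and generated by $\bar b$.

For such an extension, Hu \cite[\S\S5--9]{Hu15} proves the following. If $\rho$ is the last jump of $(G_\rho)$, then the last nontrivial logarithmic ramification group is $G_\rho$, its index is $\varphi_w(\rho)$, and
\begin{equation}\label{Hu}
\rsw(\chi)=\pm\, d(\bar b^q)\prod_{\sigma\in I-G_\rho}(b-\sigma b)^{-1}\prod_{\chi(\sigma)=1}(b-\sigma b)^{-p}.
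\end{equation}
The differential is taken in the residue field of $E_1$.

Now let $\rho$ be any jump, and put $G'=G_{\rho+}$ and $b'=\prod_{\tau\in G'}\tau b$. The residue of $b'$ is $\bar b^{|G'|}$, so $b'$ generates the ring of integers of $L'^{G'}$ over that of $E_1$. Let $f=\prod_{\tau\in G'}(T-\tau b)$. Its constant term is $\pm b'$. Its intermediate coefficients $c$ are divisible by a uniformizer of $E_1$, so $w(\sigma c-c)>w(\sigma b'-b')$ for $\sigma\in I-G'$. Evaluating $\sigma f-f$ at $b$ gives
\[
\prod_{\tau\in G'}(b-\sigma\tau b)=\pm(b'-\sigma b')\cdot(\text{a principal unit}).
\]
In particular, $w(b'-\sigma b')=|G'|\,\iota_w(\sigma)$. Apply Hu's result to $L'^{G'}/E_1$. Its last ramification group is $G_\rho/G'$, of index $\varphi_w(\rho)$, and \eqref{Hu} holds as written. The logarithmic filtration is compatible with quotients, so descending induction on $\rho$ identifies the whole filtration.

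Finally, $\ol Q=(T^q-\bar b^q)\,\bar h$ over the residue field of $E_1$, where $h=\prod_{\sigma\notin I}(T-\sigma b)$. Differentiating the coefficients and evaluating at $\bar b$ gives $\ol Q_\lambda(\bar b)\,d\lambda=-\bar h(\bar b)\,d(\bar b^q)$. This turns \eqref{Hu} into $\pm\gamma_\chi d\lambda$.
\end{proof}

\subsection{}\label{linesetup}
Let $K_0$ be either $K$, or $k$ with the trivial valuation. Let $u=(u_l)$, $z=(z_l)$ and $\lambda$ be $2d+1$ indeterminates. We embed $K_0(\xi)$ in $K_0(u,z,\lambda)$ by $\xi_l=u_l(z_l+\lambda)$. Give $K_0(u,z,\lambda)$ the monomial valuation with weights $t$ on $u$ and $0$ on $z$ and $\lambda$. It is also the Gauss extension to $K_0(\xi)(z,\lambda)$ of the monomial valuation of $K_0(\xi)$ with weights $t$.

Let $E$ be a finite unramified extension of the completion of $K_0(\xi)$, with residue field $F$, and $V$ a representation of $G_E$. We consider two cases.
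\begin{itemize}
\item[(a)] $K_0=K$, $t\in v(K^\times)^d$, and $V$ is split by an extension of ramification index $1$.
\item[(b)] $K_0=k$ and $t\in\bZ^d$ is primitive. In this case, $\omega_l$ stands for $d\log\xi_l$.
\end{itemize}
The forms of $V$ can be written $\theta_j=\sum_lc_{jl}\,\omega_l$ with $c_{jl}\in\ol F$. In case (a) this follows from \ref{stable}; in case (b) the $\omega_l$ are a basis of $\Omega^1_F(\log)$.

\begin{lem}\label{line}
Let $K'$ be a complete discretely valued extension of $K_0(u,z)$ with algebraically closed residue field, and $E'$ the completion of $K'(\lambda)$. Restriction to a compositum $EE'$ preserves the slopes and the wild inertia invariants of $V$. In case {\rm(a)}, the forms of the restriction are
\begin{equation}\label{line1}
\Bigl(\sum_l\frac{c_{jl}}{z_l+\lambda}\Bigr)d\lambda.
\end{equation}
\end{lem}

\begin{proof}
The image of $\theta_j$ is \eqref{line1}, up to a multiple of $d\log\pi'$ in case (b), where $\pi'$ is a uniformizer of $K'$. The residues of $z$ and $\lambda$ are algebraically independent over $\ol F$, so this image is nonzero. We conclude by \ref{AS}.
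\end{proof}

\section{Variation of the slopes}\label{S5}

\subsection{}\label{local}
We return to the setting of \ref{setup} and fix $t_0\in P$, not necessarily rational. By Krasner's lemma, there is a finite Galois extension $L/K(\xi)$, with group $G$, whose completions above $\eta_{t_0}$ contain $\cH(x_{t_0})$ and split the stalk of $\cF$. It defines a $G$-torsor $Y$ over a neighborhood of the skeleton of $X$. Let $y_0\in Y$ lie above $x_{t_0}$, with stabilizer $H$. The field $L$ is dense in $\cH(y_0)$.

Finite \'etale covers of the germ $(X,x_{t_0})$ correspond to finite \'etale $\cH(x_{t_0})$-algebras \cite[3.4.1]{Ber93}. So, on a neighborhood of $x_{t_0}$, the torsor $Y$ is induced from an $H$-torsor $Y_0\ni y_0$, and $\cF$ is defined by $Y_0$ and a representation $V$ of $H$. Choose a rational polytope $P_0$, which is a neighborhood of $t_0$ in $P$, such that this holds at $x_t$ for all $t\in P_0$.

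Let $\Omega$ be an algebraic closure of $K(u,z)$ and $M=L\otimes_{K(\xi)}\Omega(\lambda)$. Let $\cW$ be the set of pairs $(y,w)$ such that:
\begin{itemize}
\item $y\in Y_0$ lies above $x_t$ for some $t\in P_0$;
\item $w$ is a real valuation of $M$ whose restriction to $L(z,\lambda)$ is the Gauss extension of the valuation defined by $y$.
\end{itemize}
We denote such a pair by $w$. With the topology of pointwise convergence, $\cW$ is compact. The map $\cW\to P_0$ is continuous and surjective, and $H\times\Aut(\Omega/K(u,z))$ acts transitively on its fibers.

The restriction of $w\in\cW$ to $\Omega(\lambda)$ is the Gauss extension of $w|\Omega$. The inertia group of $w$ lies in the inertia group of $L/K(\xi)$ at $y$. The latter fixes $y$, because $\cH(x_t)/\cH(\eta_t)$ is unramified, so it lies in $H$. Thus $s_j(V,w)$ is defined. By \ref{explicit} and \ref{line},
\begin{equation}\label{compare}
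s_j(V,w)=s_j(t)\qquad\text{if $w$ lies above a rational point $t$}.
\end{equation}

\begin{lem}\label{finite}
\begin{itemize}
\item[(i)] For $f\in M$, there are finitely many rational affine functions of $t$ such that, at every $w\in\cW$, the value $w(f)$ is infinite or given by one of them.
\item[(ii)] The set $\cW_b$ of those $w$ for which $b$ is good is closed, and finitely many such sets cover $\cW$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose a nontrivial relation $\sum c_jf^j=0$ with $c_j\in K[u,z,\lambda]$. If $w(f)$ is finite, two nonzero terms have the same valuation, so $w(f)=(w(c_j)-w(c_{j'}))/(j'-j)$. Each $w(c_j)$ is a minimum of finitely many rational affine functions of $t$.

(ii) Suppose that $Q\in\Omega[\lambda,T]$. By \ref{good}(iii), $b$ is good for $\nu$ exactly when $\cO_\nu$ contains all the coefficients of $Q$ and the inverse of some coefficient of $\Delta$. On $\cW$, these are weak inequalities, so $\cW_b$ is closed. On the Zariski--Riemann space of all valuation rings of $\Omega$, the same condition is open. That space is quasi-compact, and these open sets cover it by \ref{good}(i).
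\end{proof}

\begin{prop}\label{PL}
Assertion {\rm\ref{A}(i)} holds. The same assertion holds for $t\mapsto v_t(g)$, where $g\in\cO(X)$ is nonzero.
\end{prop}

\begin{proof}
By compactness, it is enough to work on $P_0$. For $\sigma\neq1$, the function $w\mapsto\iota_w(\sigma)$ is continuous on each $\cW_b$, hence on $\cW$ by \ref{finite}(ii). By \eqref{minmax}, $s_j(V,w)$ is also continuous. It is invariant under $H\times\Aut(\Omega/K(u,z))$, so it descends to a continuous function on $P_0$. This function extends $s_j$, by \eqref{compare}.

By \ref{finite} and \eqref{minmax}, it agrees at each point with one of finitely many rational affine functions. Being continuous, it is affine on each cell of the arrangement of hyperplanes where two of these functions agree.

Near $y_0$, the function $g$ has the same valuation as a sufficiently close element of $L$. So the same argument applies to $v_t(g)$.
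\end{proof}

\begin{prop}\label{deriv}
Assertion {\rm\ref{A}(ii)} holds.
\end{prop}

\begin{proof}
Enlarge $K$ as in \ref{stable}, so that $v(K^\times)$ also contains the $s_j(t)$, and apply \ref{local} with $t_0=t$. The Galois group of $\kappa_t$ permutes the forms of a given slope. Hence the assertion does not depend on the extension of $\ord_a$ to $\ol\kappa_t$.

\emph{A valuation of rank two.} For each small rational $\eps>0$, choose $w_\eps\in\cW$ above $t+\eps a$. Fix an ultrafilter on the set of these $\eps$ which converges to $0$. Statements about $\eps$ below hold for almost all $\eps$ in the sense of this ultrafilter. By \ref{PL}, it suffices to prove the assertion in that sense.

Let $w=\lim w_\eps$, which lies above $y_0$. The valuations $w_\eps$ and $w$ belong to the same factor $M_0$ of $M$. By \ref{finite}(ii), one element $b$ is good for all of them. By \ref{finite}(i), for $f\in M_0^\times$ we have
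\begin{equation}\label{beta}
w_\eps(f)=w(f)+\eps\beta(f),\qquad\beta(f)\in\bQ.
\end{equation}
So $(w,\beta)$ is a valuation with values in $\bQ^2$, ordered lexicographically. It induces a valuation $\ord$ on the residue field $\mu$ of $w$, which we extend to $\ol\mu$.

Every element of $\kappa_t^\times$ is the residue both of a function analytic near $x_t$ and of an element of $L$, and these have the same valuation near $y_0$. Hence $\ord$ extends $\ord_a$, by \ref{ordlem}(i). On $k(\bar\xi)(z,\lambda)$, and therefore on $\ol\kappa_t(z,\lambda)$, it is the Gauss extension of $\ord_a$.

Let $G_\rho$ denote the groups attached to $w$, and write $\iota_\eps$ and $\varphi_\eps$ for the functions attached to $w_\eps$. By \ref{explicit} and \ref{line}, we have $V=V^{G_{0+}}\oplus\bigoplus V_\chi$, where $V^{G_{0+}}=\ol\cF_t$ and each $\chi$ is a nontrivial character of some $G_\rho/G_{\rho+}$.

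\emph{Positive slopes.} Fix such a $\chi$, with slope $s$ and form $\theta=\sum c_l\omega_l$. Let $\rho_\eps$ be the maximum of $\iota_\eps$ on $G_\rho-\ker\chi$, attained at $\tau$. Then $\rho_\eps$ tends to $\rho$, so $\iota_\eps<\rho_\eps$ outside $G_\rho$. The group $\{\iota_\eps\geq\rho_\eps\}$ therefore acts on $V_\chi$ by a nontrivial character, and the group $\{\iota_\eps>\rho_\eps\}$ acts trivially. So $V_\chi$ has slope $\varphi_\eps(\rho_\eps)$ at $t+\eps a$.

The function $\min(\rho_\eps,\iota_\eps)$ is invariant under multiplication by $\tau$, which permutes the $p$ fibers of $\chi$ cyclically. Consequently
\[
\varphi_\eps(\rho_\eps)=\sum_{\sigma\notin G_\rho}\iota_\eps(\sigma)+p\sum_{\chi(\sigma)=1}\iota_\eps(\sigma)=-w_\eps(\gamma_\chi),
\]
where we used $w_\eps(Q_\lambda(b))=0$. Take $\varpi\in K$ of valuation $s$. By \eqref{beta}, the right side is $s-\eps\ord(\ol{\varpi\gamma_\chi})$. By \ref{explicit} and \ref{line}, $\ol{\varpi\gamma_\chi}=\pm\sum c_l/(z_l+\lambda)$. The Gauss valuation of this element is $\min_l\ord_a(c_l)=\ord_a\theta$, as required.

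\emph{Slope zero.} Let $G_w$ be the stabilizer of $w$ in $G$, $k'$ the residue field of $w|\Omega$, and $q=|G_{0+}|$. The separable closure of $k'(\lambda)$ in $\mu$ is $\mu_s=k'(\lambda)(\bar b^q)$. It is Galois over $k'(\lambda)$, with group $G_w/G_{0+}$.

We claim that $\bar b^q$ is good for $\ord|k'$. Since $b$ is good for the $w_\eps$, \eqref{beta} and \ref{good}(iii) show that $\ol Q$ has $\ord$-integral coefficients and square-free reduction. Let $f$ be the minimal polynomial of $\bar b^q$. Then $f(T^q)$ is a monic factor of $\ol Q$, so it has the same two properties, and so does $f$. This proves the claim.

Let $\bar\iota$ and $\bar\varphi$ be the functions of \ref{kato} for $(\mu_s,\ord)$. If $\iota_\eps(\sigma)>0$, then $\sigma$ fixes the $w_\eps$, hence their limit $w$. So $\iota_\eps$ vanishes outside $G_w$. For $\sigma\in G_w-G_{0+}$, we have
\[
\iota_\eps(\sigma)=\eps\ord(\sigma\bar b-\bar b)=\eps\,\bar\iota(\sigma)/q,
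\]
while $\iota_\eps$ stays bounded away from $0$ on $G_{0+}$. Thus, for fixed $\rho>0$, the group $\{\iota_\eps\geq\eps\rho/q\}$ is the inverse image of $\{\bar\iota\geq\rho\}$, and $\varphi_\eps(\eps\rho/q)=\eps\bar\varphi(\rho)$. The slopes of $V^{G_{0+}}$ at $t+\eps a$ are therefore the numbers $\eps\,s_j(\ol\cF_t,\ord)$. By \ref{explicit} and case (b) of \ref{line}, applied to the completion of $(\kappa_t,\ord_a)$, these are the $\eps\,\bar s_j(t,a)$.
\end{proof}

\begin{prop}\label{rational}
Assertion {\rm\ref{A}(iii)} holds.
\end{prop}

\begin{proof}
Write $\CC_i(t)=\sum_\alpha c_\alpha(d\bar\xi)^\alpha$, where $\alpha$ runs over multi-indices of degree $i$. By Galois invariance, there is a smallest power $q$ of $p$ such that all the $c_\alpha^q$ lie in $\kappa_t$. We must show that $q=1$.

Let $F'$ be the residue field of $\cH(x_t)E'$, with $E'$ as in \ref{explicit}. It is finite and separable over $k'(\lambda)$. In it, $d\bar\xi_l=\bar u_l\,d\lambda$, where the $\bar u_l=\bar\xi_l/(z_l+\lambda)\in k'$ are algebraically independent over $\kappa_t$.

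Hu's theorem \cite[10.5]{Hu15} applies to representations split by an extension which is of type (II) over an unramified subextension. It says that the product of their forms is rational over the residue field. For the part of $V$ of slopes at least $s_i(t)$, this gives $\sum c_\alpha\bar u^\alpha\in F'$.

Suppose that $q>1$. The $q$-th power of this element is killed by $d/d\lambda$, so
\[
\sum_{\alpha,l}\frac{\partial c_\alpha^q}{\partial\bar\xi_l}\,\bar u_l\,\bar u^{q\alpha}=0.
\]
The monomials $\bar u_l\bar u^{q\alpha}$ are distinct, so all the partial derivatives vanish. Then every $c_\alpha^q$ lies in $\kappa_t^p$, which contradicts the minimality of $q$.

Formulas \eqref{A1} and \eqref{A2} follow from \ref{deriv} by summation, and \eqref{A1} is now an integer. For \eqref{A2}, choose a rational point $t'=t+\eps a$ such that all the $s_j$ are affine on the segment $[t,t+2\eps a]$. On this segment $\sw_n=\sw_{m_{t'}}$, so its derivative is an integer by \eqref{A1} at $t'$. This completes the proof of Theorem \ref{A}.
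\end{proof}

\section{Poles of the characteristic cycles on a curve}\label{S6}

\subsection{}\label{curve}
Let $\fC$ be an affine formal scheme, \'etale over $\Spf\cO_K\{\lambda\}$, with irreducible special fiber. Let $C$ be its generic fiber and $c$ a closed point of its special fiber. After shrinking $\fC$ and translating $\lambda$, we assume that $c$ is the only point above the origin. Let $\cG$ be a lisse sheaf of rank $n$ on the complement of a finite set $\Sigma$ of closed points of $\Spec\cO(C)$.

Over a completed algebraic closure of $K$, the tube $D_c$ of $c$ is the open unit disc. In this section, a \emph{disc} is a subset
\[
D=\{v(\lambda-\lambda_0)>\tau\}\subset D_c,\qquad \tau\in\bQ_{\geq0}.
\]
It is defined over a finite extension of $K$. Let $m(D)$ be the number of positive slopes at its boundary point, and $\partial_D$ the derivative from that point into $D$. We put
\[
R_i(D)=i+\partial_D\sw_i,\qquad \Art_i(D)=\sum_{x\in\Sigma\cap D}\Art_i(\cG,x).
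\]
The local terms are computed over the algebraically closed base field.

The base changes of $\fC$ to annuli in the coordinate $\lambda-\lambda_0$ are toric charts, so Theorem \ref{A} applies. Let $\ord_D$ be the usual order of a pluridifferential at the point of the residue curve defined by $D$. If $i$ is a vertex at the boundary point of $D$, then \eqref{A1} reads
\begin{equation}\label{R}
R_i(D)=-\ord_D\CC_i.
\end{equation}

\begin{lem}\label{DK}
For every disc $D$, there is an integer $r$ with $m(D)\leq r\leq n$ and $R_r(D)\leq\Art_r(D)$.
\end{lem}

\begin{proof}
Replacing $\fC$ by the model of a closed disc if necessary, we may assume that $D=D_c$. Let $A$ be the henselization of $\cO_K[\lambda]$ at $(\pi,\lambda)$ and $\widehat A$ its $\pi$-adic completion. Let $h$ be a distinguished polynomial with zero set $\Sigma\cap D$. Then $\cG$ pulls back to a lisse sheaf on $\Spec\widehat A[1/\pi h]$.

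Since $A/hA$ is finite over $\cO_K$, the ring $\widehat A$ is also the $\pi h$-adic completion of $A$. The pair $(A,\pi hA)$ is henselian, so $A[1/\pi h]$ and $\widehat A[1/\pi h]$ have the same finite \'etale covers \cite[5.4.53]{GR03}. We may thus regard $\cG$ as a sheaf on $\Spec A[1/\pi h]$. Its local invariants are unchanged.

Let $\Psi^\bullet$ be the stalk at the closed point of the nearby cycles of its extension by zero. Let $\ol\cG$ be its part of slope zero at the boundary point. The Deligne--Kato formula (\cite[6.7]{Kat87}, in the form \cite[11.9]{Hu15}) states that, for $K$ large enough,
\[
\dim\Psi^0-\dim\Psi^1=-\ord_D\CC_{m(D)}+\Sw_c(\ol\cG)+\dim\ol\cG-\sum_{x\in\Sigma\cap D}\bigl(n+\Sw_x(\cG)\bigr).
\]
By \eqref{A2}, the first three terms on the right add up to $n+\partial_D\sw_n$.

Let $H^0$ be the space of sections of $\cG$ on the geometric generic fiber of $\Spec A[1/h]$, which is connected. Let $\cG^{I_x}$ be the space of inertia invariants at $x$. Comparing the extension by zero with the direct image gives an exact sequence
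\[
0\to\Psi^0\to H^0\to\bigoplus_x\cG^{I_x}\to\Psi^1.
\]
Hence $\dim\Psi^0-\dim\Psi^1\leq\dim H^0-\sum_x\dim\cG^{I_x}$. With $r=n-\dim H^0$, we obtain
\[
r+\partial_D\sw_n\leq\Art_n(D).
\]

The elements of $H^0$ are fixed by inertia at the boundary point, for $K$ large, and at each $x$. So $r\geq m(D)$ and $\Art_n(D)=\Art_r(D)$. Finally, $\sw_n-\sw_r$ is nonnegative and vanishes at the boundary point, so $\partial_D\sw_r\leq\partial_D\sw_n$.
\end{proof}

\begin{prop}\label{poles}
If $i$ is a vertex at the Gauss point of $C$, then $\CC_i$ has a pole of order at most $\Art_i(D_c)$ at $c$.
\end{prop}

\begin{proof}
By \eqref{R}, it suffices to prove the following property for $D=D_c$:
\begin{equation}\label{star}
R_i(D)\leq\Art_i(D)\qquad\text{for all } i\leq m(D).
\end{equation}
Over the algebraically closed base field, let $C'$ be the normalization of $C$ in a Galois cover which trivializes $\cG$.

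\emph{Step 1: \eqref{star} holds if the inverse image of $D$ in $C'$ is a disjoint union of open discs.} Let $D'$ be one of them and $G_D$ its stabilizer. On $D$, the sheaf $\cG$ is given by a representation of $G_D$. Let $W$ run over its Jordan--H\"older factors. The slopes of $\cG$ are the union of those of the $W$, since wild inertia is a pro-$p$ group.

Put $D_\eps=\{v(\lambda-\lambda_0)>\tau+\eps\}$. As $D'\to D$ is a finite map of open discs, the boundary point of $D_\eps$ has a single preimage in $D'$ for small $\eps>0$. Its decomposition group is then $G_D$. So the simple representation $W$ has a single slope $s_W$ there.

Fix a small rational $\eps$ such that this remains true, and the slopes of $\cG$ are affine, up to $2\eps$. Write $\partial$ for $\partial_{D_\eps}$. If $s_W>0$ at $\eps$, then \ref{DK}, applied to $W$ and $D_\eps$, must hold with $r=\dim W$. By the concavity of $\Art_j$, we get
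\[
j(1+\partial s_W)\leq\Art_j(W,D_\eps)\qquad(0\leq j\leq\dim W).
\]
Let $i\leq m(D)$. Just beyond $\eps$, we can write $\sw_i=\sum i_Ws_W$, where $\sum i_W=i$, $i_W\leq\dim W$, and only factors with $s_W>0$ at $\eps$ occur. By \eqref{subq},
\[
R_i(D)=\sum_W i_W(1+\partial s_W)\leq\Art_i(D_\eps)\leq\Art_i(D).
\]

\emph{Step 2: induction along a skeleton.} By simultaneous semi-stable reduction, $C$ has a finite skeleton $\Gamma$, with nodes of type $2$, whose inverse image is a skeleton of $C'$ (see \cite[\S3.2]{Tem17}). By \ref{A}(i), we may subdivide $\Gamma$ so that the slopes are affine on the edges inside $D_c$. We prove \eqref{star} for the discs $D$ whose boundary point is a node of $\Gamma$, by induction on the number of nodes in $D$. If there is none, Step 1 applies.

Otherwise an edge joins the boundary point of $D$ to a node $x'\in D$. The residue curve at $x'$ is a projective line. Its point at infinity corresponds to this edge. Its other points correspond to the discs $D''$ with boundary point $x'$, which satisfy \eqref{star} by induction.

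Let $i$ be a vertex at $x'$. The form $\CC_i$ at $x'$ has degree $-2i$, and its order at infinity is $\partial_D\sw_i-i$ by \eqref{A1}. With \eqref{R}, this gives
\[
R_i(D)=\sum_{D''}R_i(D'')\leq\sum_{D''}\Art_i(D'')\leq\Art_i(D).
\]
Thus the function $e(i)=R_i(D)-\Art_i(D)$ is nonpositive at every vertex at $x'$. It is also nonpositive at the integer $r\geq m(D)$ given by \ref{DK}.

If $s_j(x')=s_{j+1}(x')$, then $\partial_Ds_j\leq\partial_Ds_{j+1}$, because $s_j\geq s_{j+1}$ on the edge. Since $\Art_i(D)$ is concave in $i$, the function $e$ is therefore convex between consecutive vertices at $x'$, and also between the last vertex and $n$. Hence $e(i)\leq0$ for all $i\leq r$, which proves \eqref{star}.
\end{proof}

\section{Convexity of the conductors on a toric chart}\label{S7}

\subsection{}
We keep the hypotheses of Theorem \ref{B}. By \eqref{funct}, they are preserved by finite extensions of $K$. Let $t\in P$ be rational and take $K$ large. Let $\bar g\in\cO(\ol X_t)$ be the reduction of $g$ divided by an element of $K$ of valuation $v_t(g)$.

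\begin{prop}\label{divisors}
Let $S$ be a prime divisor of $\ol X_t$. There is a concave nondecreasing sequence $0=A_0,A_1,\dots,A_n$ such that $\ord_S\CC_j(t)\geq-A_j$ for every vertex $j$ at $t$, and $\ord_S\bar g\geq NA_i$.
\end{prop}

\begin{proof}
Let $K'$ be as in \ref{line}, with residue field an algebraic closure of $k(\bar u,z)$. Let $\fC$ be the pull-back of $\fX_t$ to the formal generic line $\Spf\cO_{K'}\{\lambda,\prod_l(z_l+\lambda)^{-1}\}$. Its special fiber is the geometric generic fiber of the map
\[
\ol X_t\times U\to\bG_m^d\times\bA^d,\qquad(x,z,\lambda)\mapsto(\bar u,z),\quad \bar u_l=\bar\xi_l(x)/(z_l+\lambda),
\]
where $U\subset\bA^{d+1}$ is the open set on which all the $z_l+\lambda$ are invertible.

The divisor $S\times U$ has dimension $2d$, and we claim that it dominates the target. Choose a nonzero polynomial $f(\bar\xi)$ vanishing on $S$. At the generic point of $S\times U$, the $\bar u_l$ are algebraically independent over $k$. So $f(\bar u(z+\lambda))$, as a polynomial in $\lambda$, has a nonzero leading coefficient. Thus $\lambda$, and then $x$, is algebraic over $k(\bar u,z)$, which proves the claim.

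Hence some closed point $c$ of $\fC$ lies above the generic point of $S\times U$. Let $e$ be the ramification index of the corresponding extension of discrete valuation rings. A symmetric form $\Theta$ on $\ol X_t$ pulls back to $\fC$ by the substitution $\omega_l\mapsto d\lambda/(z_l+\lambda)$. Therefore its order at $c$ is $e\ord_S\Theta$.

Shrink $\fC$ around $c$ as in \ref{curve}, let $\cG$ be the pull-back of $\cF$, and put $A_j=\Art_j(D_c)/e$. By \ref{line}, $\cG$ has the slopes $s_j(t)$ at the Gauss point, and its characteristic cycles are the pull-backs of the $\CC_j(t)$. The first inequality now follows from \ref{poles}.

Let $x$ be a classical point of $D_c$ and $\p\subset\cO(X)$ the kernel of evaluation at $x$. The image of $x$ in $X$ reduces to the generic point of $S$, so $\cO(X)/\p$ has dimension at least $d-1$. If $\p=0$, then $\cG$ is unramified at $x$. Otherwise $\cO(X)_\p$ is a discrete valuation ring. It injects into the completed local ring of $D_c$ at $x$, because the Gauss point of $C$ maps to $x_t$. In both cases, \eqref{funct} and the hypothesis on $g$ give $N\Art_i(\cG,x)\leq\ord_x(g)$.

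By Weierstrass preparation, the sum of the $\ord_x(g)$ over $x\in D_c$ is $\ord_c\bar g=e\ord_S\bar g$. This gives the second inequality.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
By \ref{PL}, the function $f(t)=N\sw_i(t)-v_t(g)$ is continuous and piecewise affine, with finitely many rational pieces. It is therefore enough to show that $\partial_af(t)+\partial_{-a}f(t)\geq0$ whenever $t$ is rational and $\pm a$ are directions at $t$.

If $i\leq m_t$, let $i_0\leq i\leq i_1$ be the nearest vertices at $t$, and write $i=\alpha_0i_0+\alpha_1i_1$ as a rational convex combination. If $i>m_t$, put $i_0=i_1=m_t$ and $\alpha_0=\alpha_1=1/2$. In both cases,
\begin{equation}\label{chord}
\sw_i\geq\alpha_0\sw_{i_0}+\alpha_1\sw_{i_1}\quad\text{on }P,\qquad\text{with equality at }t.
\end{equation}
Choose an integer $N'\geq1$ which clears the denominators of $\alpha_0$ and $\alpha_1$, and put
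\[
\Theta=\bar g^{N'}\,\CC_{i_0}(t)^{NN'\alpha_0}\,\CC_{i_1}(t)^{NN'\alpha_1}.
\]
For a concave nondecreasing sequence $(A_j)$, we have $\alpha_0A_{i_0}+\alpha_1A_{i_1}\leq A_i$. So, by \ref{divisors}, $\Theta$ has no pole along any prime divisor of the smooth variety $\ol X_t$, and is regular.

By \eqref{chord}, \eqref{A1} and \ref{ordlem}(i), we have $N'\partial_{\pm a}f(t)\geq-\ord_{\pm a}\Theta$. Adding the two inequalities and applying \ref{ordlem}(ii) proves convexity. If $\cF$ is lisse, we can take $g=1$ for every $i$. Then \ref{divisors} shows that the $\CC_i(t)$ are regular. \qed

\begin{rem}\label{sharp}
The correction in Theorem \ref{B} is optimal for all $i$ and $n$, in both characteristics. Take $d=1$ and $P$ a small interval around $0$. The derivative of $v_t(1-\xi)=\min(0,t)$ drops by $1$ at $t=0$.

In characteristic $p$, choose positive integers $h_1\geq\dots\geq h_n$ prime to $p$, and integers $N_1>\dots>N_n>0$. Let $\cF$ be the sum of the Artin--Schreier sheaves of the functions $\pi^{-N_j}(1-\xi)^{-h_j}$. At $t=0$, the slopes are the $N_j$, and $\theta_j$ is a constant times $\bar\xi(1-\bar\xi)^{-h_j-1}\omega_1$. By \ref{A}(ii), the derivative of $\sw_i$ drops by $\sum_{j\leq i}(h_j+1)$ at $0$. This is the coefficient of $\Art_i(\cF)$ at $\xi=1$.

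In characteristic $0$, let $\cL$ be a Kummer sheaf of the cover $y^p=1-\xi$. Its form at $t=0$ is a constant times $\bar\xi(1-\bar\xi)^{-1}\omega_1$. For $\cF=\cL^{\oplus r}\oplus\Lambda^{n-r}$, the drop is $\min(i,r)$, which is again the coefficient of $\Art_i(\cF)$.
\end{rem}

\subsection{Proof of Corollary \ref{C}}
The sheaf is lisse near the skeleton, so Theorem \ref{A} applies. Formula \eqref{C1} is \eqref{A2} for $a=1$. For all but finitely many $t$, every $s_j$ is affine on an open interval around $t$. A slope which vanishes at such a $t$ then vanishes nearby, since it is nonnegative. So $\Sw_1(\ol\cF_t)=0$ by \ref{A}(ii). \qed

\begin{rem}\label{residual}
In characteristic $p$, let $\cF$ be the Artin--Schreier sheaf of $\pi/\xi$ on $0\leq v(\xi)\leq2$. Then $\sw_{\rm AS}(\cF,t)=\max(0,t-1)$. At $t=1$, we have $m_t=0$ and $\varphi_s(\cF,t)=0$, while the right derivative and $\Sw_1(\ol\cF_t)$ both equal $1$.

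Taking $t=1$ and $t'=3/2$ shows that the formula
\[
\tfrac{d}{dt}\sw_{\rm AS}(\cF,t+)-\tfrac{d}{dt}\sw_{\rm AS}(\cF,t'-)=\varphi_s(\cF,t)-\varphi_s(\cF,t')
\]
of \cite[Theorem 1.3]{Bah22} can fail at a break point. By \ref{C}, it holds for all $t<t'$ outside a finite set, even when radii of ramification points lie between them.
\end{rem}

\subsection{Proof of Corollary \ref{D}}
The units $\phi^*\xi_l$ have constant absolute value on $X'$, because the special fiber of $\fX'$ is integral. So $\phi$ extends to a morphism $\fX'\to\fX_t$. We may assume that $t=0$ and $\fX=\fX_t$. Shrinking $\fX'$, we may also assume that it is \'etale over a formal torus with coordinates $\xi'$.

On $\fX\times\fX'$, put $\zeta_l=\xi_l-\phi^*\xi_l$. The map $(\zeta,{\rm pr}_2)$ to $\widehat\bA^d\times\fX'$ is \'etale, and the graph of $\phi$ is open and closed in $\{\zeta=0\}$. Choose an affine open subset $\fU$ which meets $\{\zeta=0\}$ exactly in this graph.

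For $\tau_1>0$ rational, consider the polyannulus defined by $v(\xi')=0$ and $v(\zeta_1)=\dots=v(\zeta_d)=\tau$, with $\tau\in[0,\tau_1]$. The base change of $\fU$ to its model is a toric chart. Indeed, the inverse image of the stratum $\tau=0$ is open in the irreducible special fiber of $\fU$. The inverse image of each other stratum is the product of a torus with the special fiber of $\fX'$. By Theorem \ref{B}, the function $\tau\mapsto\sw_i({\rm pr}_1^*\cF,\tau)$ is convex on $[0,\infty)$.

At $\tau=0$, we are at the Gauss point of $X\times X'$. The projection to $X$ is injective on residual differentials, so the value there is $\sw_i(t)$, by \ref{AS}.

For $\tau>0$, the domain of $\fU$ where all $v(\zeta_l)\geq\tau$ is the product of $X'$ with a polydisc. The union of the affinoid algebras of these domains is henselian along $(\zeta)$. Hence, for large $\tau$, the sheaves ${\rm pr}_1^*\cF$ and ${\rm pr}_2^*\phi^*\cF$ are isomorphic on this domain. By \ref{AS} again, the function is then constant, equal to the sum of the $i$ largest slopes of $\phi^*\cF$ at $x'$. A convex function which is eventually constant is nonincreasing, and the inequality follows. \qed

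\end{document}
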